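\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{open}{Open problem}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\XEQ}{\operatorname{XEQ}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Q}{Q^{\parallel}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}

\title{Three Players Suffice:\\ Public Coins versus Quantum Simultaneous Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In XOR Equality, $k$ players hold strings in $\{0,1\}^n$, and a referee who receives one message from each must decide whether the strings sum to zero. With public coins, two bits per player are enough. For quantum messages without shared randomness or entanglement, Montealegre, Rapaport and Valenzuela proved a lower bound of $\Omega(\min\{n/k,k\})$ on the maximum message length. That bound is constant for fixed $k$ and is never more than order $\sqrt n$.

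We prove that three players already need $\Omega(n^{1/5})$ qubits. This separates constant public-coin cost from polynomial quantum cost for a total Boolean function, with the smallest possible number of players. The bound improves to $\Omega(n^{1/4})$ for four players and to $\Omega(n^{1-4k^{-0.38}})$ for large fixed $k$. It is linear up to polylogarithmic factors once $k\ge\log^3n$. We also give a protocol of cost $O(n^{1-1/\lceil k/2\rceil}\log n)$.

We then determine, up to a logarithmic factor, the bounded-error quantum complexity of Multiparty Index Coordination for every fixed $k$ and every error below $3/8$, apart from finitely many thresholds. The exponent depends on the error. It equals the unambiguous exponent $1-1/k$ below error $3\cdot2^{-k-1}$ and is smaller above it.
\end{abstract}

\section{Introduction}

In the Simultaneous Message Passing (SMP) model, each of $k$ players sees one input and sends one message to a referee, who must answer from the messages alone. The cost of a protocol is the length of its longest message. We compare classical players who share public coins with quantum players who share nothing.

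For two players, quantum fingerprints~\cite{BCWW} can stand in for public coins. Yao~\cite{Yao} showed that a public-coin protocol of constant cost can always be simulated with $O(\log n)$ qubits. Gavinsky, Ito and Wang~\cite{GIW} showed that this fails for three players, but their function has a promise.

Montealegre, Rapaport and Valenzuela~\cite{MRV} removed the promise by studying the total function $\XEQ_{k,n}$, which equals $1$ when $x_1\oplus\cdots\oplus x_k=0^n$. Two public random parities solve it with error $1/4$. They proved that quantum protocols cost $\Omega(\min\{n/k,k\})$ for $k\ge8$. This is polynomial in $n$ only when the number of players is polynomial too, which leaves two questions.

\begin{question}
Can a total Boolean function of a constant number of inputs have constant public-coin cost and polynomial quantum cost? Are three players enough?
\end{question}

\begin{question}
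Does the quantum cost of XOR Equality approach $n$ as players are added?
\end{question}

The same paper introduces the relation $\IC_{k,n}$, a $k$-player form of a problem of Gavinsky, Kempe, Regev and de Wolf~\cite{GKRW}. It shows that the unambiguous quantum cost is $\Theta(n^{1-1/k})$ and that the bounded-error cost is $\Omega(n^{(k-1)/(k+1)})$. Its second open problem concerns the gap.

\begin{question}
What is the bounded-error exponent of $\IC_{k,n}$ for fixed $k$?
\end{question}

\subsection{Our Contributions}

The answer to the first two questions is yes, and we answer the third with an explicit formula. Write $\Q_\varepsilon$ for the quantum cost at worst-case error $\varepsilon$, and $\Q=\Q_{1/3}$.

\step{A polynomial bound for three players} Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] $\Q(\XEQ_{3,n})=\Omega(n^{1/5})$, and $\Q(\XEQ_{k,n})=\Omega(n^{1/4})$ for all $k\ge4$.
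\item[(b)] There is an absolute constant $c>0$ with the following property. For integers $J,j\ge1$, put $k_0=J3^j+2$ and $\alpha=\frac{J}{J+1}(1-2^{-j})$. Then for all $k\ge k_0$,
\[
\Q(\XEQ_{k,n})\ge c\,k_0^{-9}\,n^{\alpha}-\log n .
\]
\end{enumerate}
\end{theorem}

By Yao's simulation, three is the least number of players for which such a separation can hold. With $J=j=2$, twenty players force $\Omega(\sqrt n)$ qubits, a bound that~\cite{MRV} obtains with $\sqrt n$ players. The exponent tends to $1$ with $k$, and the cost is $n/\log^{O(1)}n$ for $k\ge\log^3n$.

We do not determine the exact exponent for fixed $k$. Our best protocol costs $O(n^{1-1/\lceil k/2\rceil}\log n)$. For $k=3,4$ we prove a matching $\Omega(\sqrt n)$ bound only for a restricted class of messages, which includes those of our protocol.

\step{The exponent of Index Coordination} For $0\le r\le k$, let
\[
\pi_k(r)=2^{1-k}\Bigl[\sum_{l=0}^{r-1}\binom{k-1}{l}+\frac14\binom{k-1}{r}\Bigr].
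\]
These numbers increase strictly with $r$, ending at $\pi_k(k-1)=1-3\cdot2^{-k-1}$ and $\pi_k(k)=1$.

\begin{theorem}\label{thm:ic}
Fix $2\le r\le k$ and $\varepsilon$ with $\pi_k(r-1)<1-\varepsilon<\pi_k(r)$. Then $\Q_\varepsilon(\IC_{k,n})$ is $\Omega(n^{1-1/r})$ and $O(n^{1-1/r}\log n)$.
\end{theorem}

For example, four players with error $1/10$ have exponent $2/3$. This lies strictly between the two candidates $3/5$ and $3/4$ proposed in~\cite{MRV}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Problem}&\textbf{Players}&\textbf{Earlier lower bound}&\textbf{New lower bound}&\textbf{Upper bound}\\
\midrule
$\XEQ$&$3$&$\Omega(\log n)$&$\Omega(n^{1/5})$&$O(\sqrt n\log n)$\\
$\XEQ$&$4$&$\Omega(\log n)$&$\Omega(n^{1/4})$&$O(\sqrt n\log n)$\\
$\XEQ$&fixed $k\ge6$&$\Omega(\log n)$&$\Omega(n^{1-4k^{-0.38}})$&$O(n^{1-1/\lceil k/2\rceil}\log n)$\\
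$\XEQ$&$k\ge\log^3n$&$\Omega(\min\{k,\sqrt n\})$&$n/\log^{O(1)}n$&$n$\\
\midrule
$\IC$&fixed $k$&$\Omega(n^{(k-1)/(k+1)})$&$\Omega(n^{1-1/r})$&$O(n^{1-1/r}\log n)$\\
\bottomrule
\end{tabular}
\caption{Maximum quantum message length. The logarithmic bounds come from two-player Equality~\cite{BCWW}. The other earlier bounds follow from~\cite{MRV}, the last one for $\varepsilon<1/8$. In the last row $r$ is as in Theorem~\ref{thm:ic}.}
\end{table}

\step{Proof ideas} The referee's average state, as a function of the XOR of the inputs, is a convolution of matrix-valued functions. We show that this convolution is almost unchanged by some nonzero shift. The proof has three parts.
\begin{enumerate}
\item \textbf{Sparse models.} After convolution with one other message, an $m$-qubit message is close to a mixture of squares, each with about $2^{O(m^2)}$ Fourier frequencies.
\item \textbf{An entropy inequality.} Draw one frequency from each of three models and reveal their pairwise sums. The uncertainty that remains can be absorbed into a random variable of low entropy. This step fails for two players, as fingerprinting requires.
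\item \textbf{Random shifts.} The first two parts concern a typical value of the XOR, whereas the referee tests the value $0$. A fourth player bridges this gap. With three players, we instead recover one message from randomly shifted copies of it.
\end{enumerate}
For Index Coordination, we expand a purification of the messages by degree. Terms involving at least $r$ players are negligible, and the other terms identify the input bits with probability at most about $\pi_k(r-1)$.

Sections~\ref{sec:related} and~\ref{sec:prelim} cover earlier work and notation. Section~\ref{sec:xeq} proves Theorem~\ref{thm:main}, and Section~\ref{sec:ic} proves Theorem~\ref{thm:ic}.

\section{Related Work}\label{sec:related}

\step{Shared Randomness vs.\ Quantum Messages} The closest work is~\cite{MRV}, from which we take both problems and the comparison of the average messages at XOR $0$ and at XOR $z$. Its proof gains a constant factor from each player, and so needs many players. The $\Omega(n^{1-2/k})$ bound of~\cite{GIW} for Gap-Parity does not transfer to XOR Equality, since its hard distributions leave a constant fraction of the bits of the XOR random. Our protocols use weakly excited registers, as in coherent-state fingerprinting~\cite{AL}.

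\step{Almost-Periodicity} Almost-periods of scalar convolutions are the subject of Croot and Sisask~\cite{CS} and Sanders~\cite{San}; see~\cite{Fei,HKL} for recent work. Additional summands are traded for better bounds in~\cite{SS}, and additive combinatorics is applied to classical multiparty XOR protocols in~\cite{HLY}. The scalar results do not carry over directly, because a convolution of two quantum fingerprints has no almost-period.

\step{Sums of Squares and Entropy} Lee, Raghavendra and Steurer~\cite{LRS} approximate matrix-valued functions of high entropy by squares of low-degree polynomials in a family of tests. Our sparse models adapt this idea and combine it with Fourier sampling as in~\cite{BS}. Our entropy inequality joins Shearer's inequality~\cite{CGFS} with the copy argument of Zhang and Yeung~\cite{ZY}, in the setting of entropic sumset calculus~\cite{KV,GGMT}. The chain-rule argument in Lemma~\ref{lem:shift} is the one used for de Finetti theorems in~\cite{BH}.

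\step{State Identification} The direct product theorem of~\cite{GKRW} treats two registers, one of them pure, and reaches mixed states by purification. That paper also gives a two-register measurement that beats the product bound once the error exceeds $1/4$. Our protocol for $\IC_{k,n}$ extends this example using van Dam's oracle interrogation~\cite{vD}. The low-degree part of our lower bound is a counting argument in the style of~\cite{FGGS}.

\section{Preliminaries}\label{sec:prelim}

Let $G=\mathbb F_2^n$ with $n\ge2$, and let $\chi_a(x)=(-1)^{\langle a,x\rangle}$. Logarithms and entropies are in base $2$. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert--Schmidt and operator norms. Our trace norm has no factor $1/2$.

\subsection{Matrix-Valued Functions}

For matrix-valued functions on $G$, put
\begin{gather*}
\widehat f(a)=\E_x\chi_a(x)f(x),\qquad f^z(x)=f(x+z),\qquad (f*g)(v)=\E_x f(x)\otimes g(x+v),\\
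\langle f,g\rangle=\E_x\Tr[f(x)g(x)],\qquad \|f\|_{L^1}=\E_x\|f(x)\|_1 .
\end{gather*}
Convolution is associative, and commutative up to the order of tensor factors. Also $\widehat{f*g}=\widehat f\otimes\widehat g$.

An \emph{ensemble} is a function $f$ with positive semidefinite values and $\E_x\Tr f(x)=1$. It is an \emph{encoding} if $\Tr f(x)=1$ for every $x$. By the triangle inequality, for every $P$,
\begin{equation}\label{eq:contract}
\|P*g\|_{L^1}\le\|P\|_{L^1}\ \text{ for an ensemble }g,\qquad
\max_v\|(P*g)(v)\|_1\le\|P\|_{L^1}\ \text{ for an encoding }g .
\end{equation}

A \emph{test} is a function $E$ with $0\preceq E(x)\preceq I$ for all $x$. We write $f\le_\varepsilon g$ if $\langle f,E\rangle\le\langle g,E\rangle+\varepsilon$ for every test $E$. For ensembles $f,g$ we have $\|f-g\|_{L^1}=2\max_E\langle f-g,E\rangle$. Hence, for $\eta\ge0$,
\begin{equation}\label{eq:close}
f\le_\varepsilon(1+\eta)g\quad\Longrightarrow\quad\|f-g\|_{L^1}\le2(\varepsilon+\eta).
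\end{equation}

An ensemble $\Gamma$ is \emph{$\gamma$-separated} if $\|\Gamma-\Gamma^z\|_{L^1}\ge\gamma$ for every $z\ne0$. An ensemble within $L^1$ distance $\beta$ of such a $\Gamma$ is $(\gamma-2\beta)$-separated. By~\eqref{eq:contract}, if $\Gamma*g$ is $\gamma$-separated for an ensemble $g$, then so is $\Gamma$.

\subsection{Communication Model}

In a quantum protocol of cost $m$, player $j$ sends an $m$-qubit state $\rho_j(x_j)$, padded if necessary, and the referee measures the tensor product. An abort counts as an error. Fixing one input to zero shows that $\Q(\XEQ_{k,n})$ is nondecreasing in $k$. In lower bounds we may assume $1\le m\le n$.

For a protocol for $\XEQ_{k,n}$, let $\Sigma=\rho_1*\cdots*\rho_k$. Then $\Sigma(v)$ is the referee's average state on inputs with XOR $v$, so error $1/3$ implies
\begin{equation}\label{eq:protocol}
\|\Sigma(0)-\Sigma(z)\|_1\ge2/3\qquad\text{for all }z\ne0 .
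\end{equation}
By the second part of~\eqref{eq:contract}, it follows that
\begin{equation}\label{eq:sep}
\rho_1*\cdots*\rho_{k-1}\ \text{ is $2/3$-separated.}
\end{equation}

Both of our protocols use the following \emph{truncation}. Take a pure state of $N$ registers of dimension at most $3$, each lying outside $\ket0$ with probability at most $p$, where $Np\ge1$. Project onto the basis strings with at most $Np/\zeta$ nonzero entries, and renormalize. By Markov's inequality, this changes the state by at most $2\sqrt\zeta$ in trace norm. The result lies in a fixed space of dimension at most $(2N+1)^{Np/\zeta}$, so it fits in $O_\zeta(Np\log N)$ qubits.

\subsection{Information-Theoretic Tools}

Besides the minimax theorem and basic properties of entropy, we use the following results.

\begin{proposition}[Fawzi and Renner~\cite{FR}]\label{prop:fr}
For every state $\rho_{ABC}$ there is a channel $\mathcal R$ from $B$ to $BC$ such that $\|\rho_{ABC}-\mathcal R(\rho_{AB})\|_1\le2\sqrt{I(A;C\mid B)}$.
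\end{proposition}

\begin{proposition}[Matrix Hoeffding~{\cite[Theorem~1.3]{Tropp}}]\label{prop:hoeff}
If $X_1,\dots,X_N$ are independent, centered, Hermitian $d\times d$ matrices with $\|X_i\|\le b$, then $\Pr[\|\frac1N\sum_iX_i\|\ge t]\le2d\,e^{-Nt^2/(8b^2)}$.
\end{proposition}

\begin{proposition}[see~\cite{CL}]\label{prop:hell}
For states $\alpha,\beta$, the relative entropy satisfies $\|\sqrt\alpha-\sqrt\beta\|_2^2\le D(\alpha\|\beta)$.
\end{proposition}

\section{Polynomial Separations for XOR Equality}\label{sec:xeq}

We begin with a protocol. We then develop the two tools for the lower bound and apply them.

\subsection{Quantum Upper Bound}

\begin{proposition}\label{prop:upper}
For fixed $k\ge3$, $\Q(\XEQ_{k,n})=O(n^{1-1/\lceil k/2\rceil}\log n)$.
\end{proposition}

\begin{proof}
Fix a linear code $C:G\to\mathbb F_2^N$ with $N=O(n)$ and distance at least $N/4$, and let $q=8/N$. Split the players into groups of sizes $g_1=\lceil k/2\rceil$ and $g_2=\lfloor k/2\rfloor$. A player with input $x$, in a group of size $g$, prepares the normalization of
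\[
\bigotimes_{i=1}^N\bigl(\ket0+q^{1/(2g)}(-1)^{C(x)_i}\ket1\bigr).
\]
For each $i$, the referee tests the $k$ qubits of coordinate $i$ against the vector $(\ket{1^{g_1}0^{g_2}}-\ket{0^{g_1}1^{g_2}})/\sqrt2$. The referee rejects if any test fires.

Test $i$ fires with probability $0$ if $C(\sum_jx_j)_i=0$, and with probability $(2-o(1))q$ otherwise. The tests are independent. So a zero XOR is always accepted, and for large $n$ a nonzero XOR is accepted with probability at most $e^{-3}$. Each qubit is excited with probability at most $q^{1/g_1}$. Truncation with a small constant $\zeta$ gives the stated cost.
\end{proof}

\subsection{Sparse Models for Messages}

\begin{definition}
A \emph{model of width $h$} is a finite convex combination of ensembles $x\mapsto R(x)R(x)^\dagger$, where each $R$ is a matrix-valued function with at most $2^h$ nonzero Fourier coefficients. Different terms may use different frequencies.
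\end{definition}

The constant $I/d$ is a model of width $0$. If $g$ is a model and $\sigma$ is an encoding, then $g*\sigma$ is a model of the same width, because it is the average over $y$ of $g^y\otimes\sigma(y)$.

Let $\mathcal H,\mathcal H'$ have dimensions $d,d'$, and let $Y$ be an ensemble on $\mathcal H'$. A test $E$ on $\mathcal H\otimes\mathcal H'$ induces a test on $\mathcal H$,
\[
F_E(x)=\E_y\Tr_{\mathcal H'}\bigl[(I\otimes Y(y))E(x+y)\bigr],\qquad\text{with}\qquad\langle f*Y,E\rangle=\langle f,F_E\rangle .
\]
Let $K$ be the larger of $1$ and $\max_E\sum_t\|\widehat{F_E}(t)\|$. We have $\|\widehat{F_E}(t)\|\le\|\widehat Y(t)\|_1\|\widehat E(t)\|$. With $\beta=\max_y\Tr Y(y)$, Parseval's identity gives
\[
\sum_t\|\widehat Y(t)\|_1^2\le d'\E_y\|Y(y)\|_2^2\le d'\beta,\qquad\sum_t\|\widehat E(t)\|^2\le dd' .
\]
Cauchy--Schwarz now gives two bounds:
\begin{align}
K&\le d'\sqrt{d\beta}&&\text{in general,}\label{eq:K1}\\
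K&\le2^m&&\text{if $Y=\rho*\sigma$ for $m$-qubit encodings $\rho,\sigma$.}\label{eq:K2}
\end{align}
The second uses $\|\widehat E(t)\|\le1$ and $\sum_t\|\widehat\rho(t)\|_1\|\widehat\sigma(t)\|_1\le2^m$. It does not depend on $d$.

\begin{lemma}[Sparse Model]\label{lem:model}
Let $f$ be an ensemble and $\omega$ a model of width $h$, both on $\mathcal H$, with $f\le_\varepsilon\lambda\omega$ and $\lambda\ge1$. Let $Y,K$ be as above, let $0<\eta\le1/2$, let $\ell\ge1$ be an integer, and put $\mu=(\lambda/\eta)^{1/(2\ell)}$. Then there is a model $g$ of width
\[
h+O\bigl(\ell\log(K\mu/\eta)+\ell\log(n+\log d)\bigr)
\]
such that
\[
f*Y\le_{\varepsilon+4\eta}\mu\,(g*Y),\qquad\max_x\Tr g(x)\le\lambda\eta^{-2\ell-1}\max_x\Tr\omega(x).
\]
\end{lemma}

\begin{proof}
The models that obey the width and trace bounds form a convex set, and the tests form a compact convex set. By the minimax theorem, it suffices to fix one test $E$ and find such a model with
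\begin{equation}\label{eq:goal}
\langle f,F\rangle\le\mu\langle g,F\rangle+\varepsilon+3\eta,\qquad\text{where }F=F_E .
\end{equation}

\step{Sparsifying the Test} Put $\xi=\eta/\mu\le\eta$ and $K_0=\sum_t\|\widehat F(t)\|\le K$. We may assume $K_0>0$. Sample $t$ with probability $\|\widehat F(t)\|/K_0$. The Hermitian matrix $K_0\chi_t(x)\widehat F(t)/\|\widehat F(t)\|$ has mean $F(x)$ and norm $K_0$.

Apply Proposition~\ref{prop:hoeff} with a union bound over $x$. Some average $F_0$ of $N=O(K^2\xi^{-2}(n+\log d))$ samples satisfies $\|F_0(x)-F(x)\|\le\xi/2$ for all $x$. Then $\widetilde F=(F_0+\frac\xi2I)/(1+\xi)$ is a test with at most $N+1$ frequencies, and $\|\widetilde F(x)-F(x)\|\le\xi$ for all $x$.

\step{Tilting the Model} Let $\theta=\langle f,\widetilde F\rangle-\varepsilon-\eta$. If $\theta\le\eta$, then $g=\omega$ satisfies~\eqref{eq:goal}. Otherwise, let $\Pi(x)$ project onto the eigenvalues of $\widetilde F(x)$ that are at least $\theta$. Since $\widetilde F\preceq\theta I+\Pi$, we have $\langle f,\Pi\rangle\ge\varepsilon+\eta$. The hypothesis gives $\langle\omega,\Pi\rangle\ge\eta/\lambda$. Thus
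\[
Z:=\langle\omega,\widetilde F^{2\ell}\rangle\ge\theta^{2\ell}\eta/\lambda=(\theta/\mu)^{2\ell}.
\]
Define $g=\widetilde F^\ell\omega\widetilde F^\ell/Z$, with pointwise products. This is a model of width $h+\ell\log(N+1)$. It obeys the trace bound because $\theta>\eta$.

The numbers $\langle\omega,\widetilde F^s\rangle$ are the moments of a probability measure on $[0,1]$. Jensen's inequality therefore gives
\[
\langle g,\widetilde F\rangle=\langle\omega,\widetilde F^{2\ell+1}\rangle/Z\ge Z^{1/(2\ell)}\ge\theta/\mu .
\]
So $\mu\langle g,F\rangle\ge\theta-\mu\xi\ge\langle f,F\rangle-\varepsilon-3\eta$, which is~\eqref{eq:goal}.
\end{proof}

\subsection{An Entropy Inequality for Frequencies}

A \emph{source} is a random variable $X\in G$ together with finite-valued side information $O_X$. We write $H[X]=H(X\mid O_X)$. Sources that appear in one expression are independent, and their sum keeps the side information of all of them. Define
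\[
\delta_S(X)=H[S+X]-H[S]=I(X;S+X\mid O_S,O_X).
\]
Then $0\le\delta_S(X)\le H[X]$, and data processing gives $\delta_{S+Y}(X)\le\delta_S(X)$. In particular,
\begin{equation}\label{eq:subadd}
H[S+X_1+\cdots+X_r]\le H[S]+\sum_i\delta_S(X_i).
\end{equation}

The \emph{merge} $X_1\wedge\cdots\wedge X_N$ is the variable $X_1$, with side information consisting of all the $O_{X_q}$ and all the sums $X_1+X_q$. A merge of merges carries the same side information as the merge of all the sources involved.

The \emph{frequency} of a model $\sum_cp_cR_cR_c^\dagger$ is the following source. Choose $c$ with probability $p_c$, as side information. Then choose $X=a$ with probability $\|\widehat{R_c}(a)\|_2^2$. These probabilities sum to $1$ by Parseval's identity. For a model of width $h$ we have $H[X]\le h$.

\begin{lemma}[Separation Forces Entropy]\label{lem:spread}
Let $g_1,\dots,g_N$ be models with frequencies $X_1,\dots,X_N$, and let $X=X_1\wedge\cdots\wedge X_N$. Suppose $\Gamma=g_1*\cdots*g_N$ is $1/4$-separated. Then every source $S$ with $\delta_S(X)\le1/256$ has $H[S]\ge n/2-1$.
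\end{lemma}

\begin{proof}
Fix one term $R_qR_q^\dagger$ of each model, and call this choice $c$. For $s=(s_1,\dots,s_N)\in G^N$ with $s_1=0$, put
\[
\Phi_{c,s}(v)=\sum_a\chi_a(v)\bigotimes_{q=1}^N\widehat{R_q}(a+s_q).
\]
The convolution of the chosen terms equals $\sum_s\Phi_{c,s}\Phi_{c,s}^\dagger$. Indeed, both have $t$-th Fourier coefficient $\bigotimes_q\sum_a\widehat{R_q}(a)\widehat{R_q}(a+t)^\dagger$.

The pair $(c,s)$ ranges over the values of the side information of $X$, with $s_q=X_1+X_q$. Let $\beta_z=\E[\chi_z(X)\mid c,s]$, and let $\kappa\in\{\pm1\}$ be its sign. Parseval's identity gives
\[
\E_v\|\Phi_{c,s}(v)\|_2^2=\Pr[s\mid c],\qquad
\E_v\|\Phi_{c,s}(v+z)-\kappa\Phi_{c,s}(v)\|_2^2=2(1-|\beta_z|)\Pr[s\mid c].
\]
We use $\|AA^\dagger-BB^\dagger\|_1\le\|A-\kappa B\|_2(\|A\|_2+\|B\|_2)$ and apply Cauchy--Schwarz over $c,s,v$. For $z\ne0$ this yields
\[
\tfrac14\le\|\Gamma-\Gamma^z\|_{L^1}\le2\sqrt{2(1-\E|\beta_z|)}\le2\sqrt{2(1-\E\beta_z^2)} .
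\]
Hence $\E\beta_z^2\le1-1/128$ for every $z\ne0$.

Let $Y$ be a sum of $128n$ independent copies of $X$. The expected collision probability of $Y$ given its side information is $2^{-n}\sum_z(\E\beta_z^2)^{128n}\le2^{1-n}$. By Jensen's inequality, $H[Y]\ge n-1$. Now~\eqref{eq:subadd} gives
\[
n-1\le H[S+Y]\le H[S]+128n\,\delta_S(X)\le H[S]+n/2.\qedhere
\]
\end{proof}

The next inequality is where we need three players. It also uses characteristic two.

\begin{lemma}[Three-Source Inequality]\label{lem:three}
For independent sources $S,A,B,C$,
\[
2H[S+(A\wedge B\wedge C)]+H[S+A+B+C]\le H[S+A]+H[S+B]+H[S+C].
\]
\end{lemma}

\begin{proof}
By conditioning and averaging, we may assume that the four sources have no side information. Put $U=S+A+B+C$ and $D=(A+B,A+C)$. Note that $D$ also determines $B+C$.

Let $U'$ be such that $(U',D)$ is distributed as $(U,D)$ and $U'$ is independent of $(A,B,C)$ given $D$. Shearer's inequality says that
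\[
2H(A,B,C\mid U')\le H(A,B\mid U')+H(A,C\mid U')+H(B,C\mid U').
\]
Since $A,B,C$ are independent, this is equivalent to
\[
2I(A,B,C;U')\ge I(A,B;U')+I(A,C;U')+I(B,C;U').
\]
On the left, $I(A,B,C;U')=I(D;U)=H(U)-H(S+A\mid D)$. On the right,
\[
I(A,B;U')\ge I(A+B;U')=I(A+B;U)=H(U)-H(S+C),
\]
and likewise for the other two pairs. Substituting gives the claim.
\end{proof}

\begin{lemma}[Absorption]\label{lem:round}
Let $S$ be a source, and let $(A_q,B_q,C_q)$ be finitely many triples of sources. Put $D=\sum_q(\delta_S(A_q)+\delta_S(B_q))$ and $D^+=D+\sum_q\delta_S(C_q)$. For every integer $L\ge1$ there is a source $S'$ with
\[
H[S']\le H[S]+(L-1)D^+,\qquad\sum_q\delta_{S'}(A_q\wedge B_q\wedge C_q)\le\frac D{2L}.
\]
\end{lemma}

\begin{proof}
For any sources $T,A,B,C$, we have $H[T+A+B+C]-H[T]=\delta_T(C)+\delta_{T+C}(B)+\delta_{T+B+C}(A)$. So Lemma~\ref{lem:three} can be rewritten as
\[
2\delta_T(A\wedge B\wedge C)\le\bigl(\delta_T(A)-\delta_{T+B+C}(A)\bigr)+\bigl(\delta_T(B)-\delta_{T+C}(B)\bigr).
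\]
Let $S_i$ be $S$ plus $i$ independent copies of $\sum_q(A_q+B_q+C_q)$. Let $D_i=\sum_q(\delta_{S_i}(A_q)+\delta_{S_i}(B_q))$. The displayed inequality and the monotonicity of $\delta$ give
\[
2\sum_q\delta_{S_i}(A_q\wedge B_q\wedge C_q)\le D_i-D_{i+1}.
\]
The right side is at most $D/L$ for some $i<L$. Take $S'=S_i$, and bound its entropy by~\eqref{eq:subadd}.
\end{proof}

\begin{corollary}\label{cor:models}
\begin{enumerate}
\item[(i)] If three models of widths $h_1,h_2,h_3\ge1$ have a $1/4$-separated convolution, then $n=O((h_1+h_2)(h_1+h_2+h_3))$.
\item[(ii)] If $3^j$ models of width $h\ge1$ have a $1/4$-separated convolution, where $j\ge1$, then $n=O\bigl(j\,(3^jh)^{2^j/(2^j-1)}\bigr)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Lemma~\ref{lem:round} to the three frequencies with $S=0$ and $L=\lceil128(h_1+h_2)\rceil$. Then apply Lemma~\ref{lem:spread}.

For (ii), put
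\[
\Delta_0=3^jh,\qquad B=256\,\Delta_0^{2^j/(2^j-1)},\qquad\Delta_i=B(\Delta_0/B)^{2^i}.
\]
We merge the frequencies in triples for $j$ rounds. We claim that after $i$ rounds there is a source $S$ with $H[S]\le iB$ for which the $3^{j-i}$ current sources have total $\delta_S$ at most $\Delta_i$.

For $i=0$, take $S=0$. For the next round, use Lemma~\ref{lem:round} with $L=\lceil B/\Delta_i\rceil$. The entropy grows by at most $B$, and the new total is at most $\Delta_i^2/B=\Delta_{i+1}$. This proves the claim. Since $\Delta_j\le1/256$, Lemma~\ref{lem:spread} gives $n/2-1\le jB$.
\end{proof}

\subsection{Quantum Lower Bound for Three and Four Players}

\begin{proposition}\label{prop:triple}
Let $\rho,\sigma$ be $m$-qubit encodings. Let $\tau$ be an encoding of dimension $d\le2^{O(n^2)}$ with $\tau(x)\preceq2^bI/d$ for all $x$, where $b\ge m\ge1$ and $m\le n$. If $\rho*\sigma*\tau$ is $1/2$-separated, then $n=O(mb(m+\log n)^2)$.
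\end{proposition}

\begin{proof}
Put $\eta=1/240$ and $M=m+\log n$. We apply Lemma~\ref{lem:model} three times, always with $\varepsilon=0$, with $\omega$ maximally mixed, and with $\ell=\lceil\eta^{-1}\log(\lambda/\eta)\rceil$. Then $\mu\le1+\eta$, so~\eqref{eq:close} gives $\|f*Y-g*Y\|_{L^1}\le10\eta$ each time.
\begin{enumerate}
\item Take $f=\rho$, $Y=\sigma$ and $\lambda=2^m$. By~\eqref{eq:K1}, we obtain a model $g_1$ of width $O(mM)$. It has $\max_x\Tr g_1(x)\le2^{O(m)}$.
\item Take $f=\sigma$, $Y=g_1$ and $\lambda=2^m$. Again $K\le2^{O(m)}$ by~\eqref{eq:K1}, so we obtain $g_2$ of width $O(mM)$.
\item Take $f=\tau$, $Y=\rho*\sigma$ and $\lambda=2^b$. By~\eqref{eq:K2}, we obtain $g_3$ of width $O(bM)$.
\end{enumerate}
The first two steps give $\|\rho*\sigma-g_1*g_2\|_{L^1}\le20\eta$. With the third step and~\eqref{eq:contract},
\[
\|\rho*\sigma*\tau-g_1*g_2*g_3\|_{L^1}\le30\eta=1/8 .
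\]
Thus $g_1*g_2*g_3$ is $1/4$-separated, and Corollary~\ref{cor:models}(i) applies.
\end{proof}

For three players,~\eqref{eq:sep} yields only two factors. We recover the third by replacing one message with an encoding on which shifts act unitarily.

\begin{lemma}[Recovery from Shifted Copies]\label{lem:shift}
Let $\sigma,\tau$ be $m$-qubit encodings, let $L=576m$, and put
\[
T(x)=\E_{u\in G^L}\ket u\!\bra u\otimes\tau(x+u_1)\otimes\cdots\otimes\tau(x+u_L).
\]
There is a channel $\mathcal R$ such that $\|\sigma*\tau-\sigma*(\mathcal R\circ T)\|_{L^1}\le1/12$.
\end{lemma}

\begin{proof}
Choose $x,v,u_1,\dots,u_L$ independently and uniformly. Let the register $\mathsf B$ hold $v$ and $\sigma(x+v)$. Let $\mathsf C_i$ hold $u_i$ and a register $\mathsf Q_i$ in the state $\tau(x+u_i)$.

These registers are independent given $x$, so $I(\mathsf B;\mathsf C_1\cdots\mathsf C_L)\le I(\mathsf B;x)\le m$. By the chain rule, some $i$ has $I(\mathsf B;\mathsf C_i\mid\mathsf C_{<i})\le1/576$. Since $u_i$ is independent of $\mathsf B\mathsf C_{<i}$, this quantity is the average over $u$ of $I(\mathsf B;\mathsf Q_i\mid\mathsf C_{<i})$ in the state conditioned on $u_i=u$.

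Adding $u$ to $x$, to $v$ and to $u_1,\dots,u_{i-1}$ shows that all these conditioned states agree up to unitaries on $\mathsf B$ and on $\mathsf C_{<i}$. So the bound $1/576$ holds for $u_i=0$, where $\mathsf Q_i$ holds $\tau(x)$.

Proposition~\ref{prop:fr} gives a channel that produces $\mathsf Q_i$ from $\mathsf C_{<i}$, with error at most $1/12$ on the joint state. Let $\mathcal R$ apply this channel and discard everything except $\mathsf Q_i$. The error on $\mathsf B\mathsf Q_i$ is exactly the norm in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix a protocol of cost $m$.

\step{Four Players} By~\eqref{eq:sep}, $\rho_1*\rho_2*\rho_3$ is $2/3$-separated. Proposition~\ref{prop:triple} with $b=m$ gives $n=O((m+\log n)^4)$. Larger $k$ follows by monotonicity.

\step{Three Players} Apply Lemma~\ref{lem:shift} with $\sigma=\rho_2$ and $\tau=\rho_3$, and let $\Gamma=\rho_1*\rho_2*T$. Since $\rho_1$ is an encoding,~\eqref{eq:contract} shows that $(\mathrm{id}\otimes\mathcal R)(\Gamma(v))$ is within $1/12$ of $\Sigma(v)$ for \emph{every} $v$. By~\eqref{eq:protocol}, $\|\Gamma(0)-\Gamma(z)\|_1\ge1/2$ for all $z\ne0$.

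Let $U_w$ be the unitary that adds $w$ to each $u_i$. Then $T(x+w)=U_wT(x)U_w^\dagger$, so $\|\Gamma(w)-\Gamma(w+z)\|_1$ does not depend on $w$. Hence $\Gamma$ is $1/2$-separated.

The encoding $T$ has dimension $d=2^{L(n+m)}$ and satisfies $T(x)\preceq2^{Lm}I/d$. Proposition~\ref{prop:triple} with $b=576m^2$ gives $n=O((m+\log n)^5)$.
\end{proof}

When the messages are already sparse, the argument is tight up to the logarithm.

\begin{corollary}\label{cor:phase}
Let $k\in\{3,4\}$. Suppose every message is a pure state $\sum_i\alpha_i\chi_{a_i}(x)\ket i$, where the $\alpha_i$ and $a_i$ depend on the player but not on the input. Then a protocol for $\XEQ_{k,n}$ costs $\Omega(\sqrt n)$. The protocol of Proposition~\ref{prop:upper} has this form.
\end{corollary}

\begin{proof}
Such an $m$-qubit encoding is a model of width $m$, and shifts act on it unitarily. So $\rho_1*\rho_2*\rho_3$ is $2/3$-separated, by~\eqref{eq:protocol} if $k=3$ and by~\eqref{eq:sep} if $k=4$. Apply Corollary~\ref{cor:models}(i).
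\end{proof}

\subsection{Quantum Lower Bound for Many Players}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By monotonicity, take $k=k_0$. Fix a protocol of cost $m$, and put
\[
M=m+\log n,\qquad\eta=1/(72k),\qquad\ell=\lceil\eta^{-2}m^{1/J}\rceil .
\]
Split the first $J3^j$ players into $3^j$ groups of size $J$, and let $\sigma=\rho_{k-1}$.

\step{Modeling One Group} Let $\tau_1,\dots,\tau_J$ be the encodings of one group. Put $\tau_{J+1}=\sigma$ and $f_i=\tau_1*\cdots*\tau_i$. We construct models $\omega_i$ with
\[
f_i\le_{4(i-1)\eta}\lambda_i\omega_i ,
\]
starting from $\omega_1=I/2^m$ and $\lambda_1=2^m$. Given $\omega_i$, apply Lemma~\ref{lem:model} with $Y=\tau_{i+1}$ to obtain $g_i$. Set $\omega_{i+1}=g_i*\tau_{i+1}$ and $\lambda_{i+1}=(\lambda_i/\eta)^{1/(2\ell)}$. By induction,
\[
\log\lambda_{i+1}\le\frac m{(2\ell)^i}+\frac{\log(1/\eta)}\ell\le\frac m{(2\ell)^i}+\eta .
\]
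Thus every $\lambda_i$ is at most $2^{m+1}$, and $\lambda_{J+1}\le2^{2\eta}\le1+2\eta$. By~\eqref{eq:close},
\[
\|f_J*\sigma-g_J*\sigma\|_{L^1}\le12J\eta .
\]
At each stage $K\le2^{km}$ by~\eqref{eq:K1}, so the width grows by $O(\ell kM)$. The final model $g_J$ therefore has width $h=O(Jk^3M^{1+1/J})$.

\step{Combining the Groups} By~\eqref{eq:sep}, the convolution of all the groups with $\sigma$ is $2/3$-separated. Replace the groups by their models one at a time. By~\eqref{eq:contract}, the total change in $L^1$ is at most $12J3^j\eta\le1/6$. The result is $1/3$-separated, and it remains so when we drop the factor $\sigma$.

\step{Forcing the Communication Bound} We have $3^jh=O(k^4M^{1+1/J})$ and $2^j/(2^j-1)\le2$. Corollary~\ref{cor:models}(ii) gives $n=O(k^9M^{1/\alpha})$, with an absolute constant. Since $\alpha\le1$, this proves the theorem.
\end{proof}

\begin{corollary}
For fixed $k\ge6$, $\Q(\XEQ_{k,n})=\Omega(n^{1-4k^{-0.38}})$. For $k\ge\log^3n$, $\Q(\XEQ_{k,n})=\Omega(n/\log^{24}n)$.
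\end{corollary}

\begin{proof}
Take $J=2^j-1$, so that $k_0\le6^j$ and $\alpha\ge1-2^{1-j}$. For the first claim, let $j=\lfloor\log_6k\rfloor$ and use $\log_62>0.38$. For the second, let $j=\lceil\log\log n\rceil$. Then $n^\alpha\ge n/4$ and $k_0\le6\log^{2.59}n$, which is at most $\log^3n$ for large $n$.
\end{proof}

\section{Tight Bounds for Multiparty Index Coordination}\label{sec:ic}

\begin{definition}[Problem $\IC_{k,n}$~\cite{MRV}]
Let $n$ be even. Player $j$ holds $x_j\in\{0,1\}^n$, and player $k$ also holds $s\in\{0,1\}^n$ of weight $n/2$. A correct answer is any tuple $(i,x_1^{(i)},\dots,x_k^{(i)})$ with $s^{(i)}=1$.
\end{definition}

At coordinate $i$, the \emph{label} of a player $j<k$ is $x_j^{(i)}$. The label of player $k$ is $x_k^{(i)}$ if $s^{(i)}=1$, and $\varnothing$ otherwise. The referee must name a coordinate together with its label tuple, and that tuple must lie in $\mathcal B=\{0,1\}^k$. Throughout this section, constants may depend on $k$ and $\varepsilon$.

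\subsection{Quantum Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ic}]
Let $p=p_1\times\cdots\times p_k$, where $p_j$ is uniform for $j<k$ and $p_k$ gives $\varnothing,0,1$ the probabilities $\frac12,\frac14,\frac14$. Choose a real orthonormal basis $e_{j,0}=1,e_{j,1},\dots$ of $L^2(p_j)$. For a tuple $l$ of basis indices, let $e_l$ be the product function and let $|l|$ count the nonzero entries of $l$.

\step{The Messages} Let $A$ be a large constant and $q=(A/n)^{1/r}$. For each coordinate, player $j$ with label $b_j$ sends the normalization of
\[
\ket0+\sqrt q\sum_{l_j\ge1}e_{j,l_j}(b_j)\ket{l_j}.
\]
The joint state at that coordinate is $(1-O(q))\sum_lq^{|l|/2}e_l(b)\ket l$.

\step{The Measurement} At each coordinate, the referee applies the contraction $\sum_{|l|\le r}q^{(r-|l|)/2}\ket l\!\bra l$ as a filter. This leaves the vector
\[
(1-O(q))\sqrt{A/n}\;\kappa_b,\qquad\text{where }\kappa_b=\sum_{|l|\le r}e_l(b)\ket l .
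\]
The operators $p(b')\kappa_{b'}\kappa_{b'}^\dagger$ sum to the identity on the range of the filter, and the referee measures with them. Outcome $b'$ has probability $(1-O(q))(A/n)\,p(b')\langle\kappa_{b'},\kappa_b\rangle^2$. A coordinate is \emph{conclusive} if its outcome lies in $\mathcal B$. The referee reports a uniformly random conclusive coordinate and its outcome.

\step{The Success Probability} We have $\sum_{l_j\ge1}e_{j,l_j}(b_j)e_{j,l_j}(b_j')=\mathbf 1[b_j=b'_j]/p_j(b_j)-1$. It follows that $p(b)\|\kappa_b\|^2=\pi_k(r)$ for $b\in\mathcal B$, and that the outcome probabilities are invariant under flipping any player's bit in both $b$ and $b'$.

Exactly half of the coordinates are selected. So on every input, averaging the chance of a conclusive or correct outcome over the coordinates is the same as averaging it over $b\sim p$. Write $\pi=\pi_k(r)$. Up to factors $1-O(q)$, the expected number of conclusive coordinates is
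\[
A\sum_{b'\in\mathcal B}p(b')\|\kappa_{b'}\|^2=2^kA\pi,
\]
and the expected number of correct ones is
\[
A\sum_{b\in\mathcal B}p(b)^2\|\kappa_b\|^4=2^kA\pi^2 .
\]
The coordinates are independent, and each is conclusive with probability $O(1/n)$. The numbers of correct and incorrect conclusive coordinates therefore tend to independent Poisson variables, uniformly in the input. The success probability tends to $\pi(1-e^{-2^kA\pi})$, which exceeds $1-\varepsilon$ for large $A$. Each register is excited with probability at most $3q$, so truncation gives cost $O(n^{1-1/r}\log n)$.
\end{proof}

\subsection{A Bounded-Error Direct-Product Theorem}

\begin{theorem}\label{thm:dpt}
Let $B_1,\dots,B_k$ be independent labels with fully supported distributions $p_j$, and let $p=p_1\times\cdots\times p_k$. Register $j$ holds a mixed state $\alpha_j^{B_j}$, whose mutual information with $B_j$ is $I_j$. A joint measurement either aborts or outputs a tuple in a set $\mathcal B$. Suppose it produces an output with probability $p_{\rm out}$, and outputs the true tuple $B$ with probability $p_{\rm ok}$. Then, for every $r\ge1$,
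\[
\sqrt{p_{\rm ok}}\le\sqrt{\Lambda\,p_{\rm out}}+\sqrt\Delta,
\]
where, with $T$ ranging over subsets of $\{1,\dots,k\}$,
\[
\Lambda=\max_{b\in\mathcal B}\ p(b)\sum_{|T|<r}\prod_{j\in T}\Bigl(\frac1{p_j(b_j)}-1\Bigr),\qquad
\Delta=\sum_{|T|\ge r}\prod_{j\in T}I_j .
\]
\end{theorem}

\begin{proof}
Let $\varphi_j(b_j)=(\alpha_j^{b_j})^{1/2}$ and $\varphi=\bigotimes_j\varphi_j$. If $E_b$ is the measurement operator for output $b$, then $\Pr[b\mid B]=\|E_b^{1/2}\varphi(B)\|_2^2$.

Let $\bar\alpha_j$ be the average state of register $j$. Proposition~\ref{prop:hell} gives
\[
\E\|\varphi_j-\E\varphi_j\|_2^2\le\E\|\varphi_j-\bar\alpha_j^{1/2}\|_2^2\le I_j ,
\]
and $\|\E\varphi_j\|_2\le1$. Write each $\varphi_j$ as its mean plus its centered part, and expand $\varphi$. The terms are orthogonal in $L^2(p)$. Let $u$ be the sum of the terms with fewer than $r$ centered factors. Then $\E\|\varphi-u\|_2^2\le\Delta$.

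Entry by entry, $u$ is the orthogonal projection of $\varphi$ onto the span of the functions of fewer than $r$ labels. A product orthonormal basis of this span has squared values at $b$ summing to $\sum_{|T|<r}\prod_{j\in T}(1/p_j(b_j)-1)$. So Cauchy--Schwarz gives, for $b\in\mathcal B$,
\[
p(b)\|E_b^{1/2}u(b)\|_2^2\le\Lambda\E_B\|E_b^{1/2}u(B)\|_2^2\le\Lambda\E_B\|E_b^{1/2}\varphi(B)\|_2^2 .
\]
Summed over $b\in\mathcal B$, the right side is $\Lambda p_{\rm out}$. Also $\sum_bp(b)\|E_b^{1/2}(\varphi-u)(b)\|_2^2\le\Delta$. The triangle inequality completes the proof.
\end{proof}

For uniform bits and $r=k$, we have $\Lambda=1-2^{-k}$. A measurement whose conditional error is a fixed constant below $2^{-k}$ therefore has $p_{\rm out}=O(\prod_jI_j)$. This is a $k$-register direct product theorem for mixed states, as requested in the first open problem of~\cite{MRV}, with the registers measured by their information.

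\subsection{Bounded-Error Quantum Lower Bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ic}]
Fix $0<\gamma<1/2$ with $\pi_k(r-1)+\gamma<1-\varepsilon$. Suppose a protocol has cost $m\le cn^{1-1/r}$, for a small constant $c$. Take the strings $x_j$ independent and uniform.

\step{Bounding the Information} For $j<k$, let $I_j(i)$ be the information in player $j$'s message about $x_j^{(i)}$. The random access code argument~\cite{Nayak} gives $\sum_iI_j(i)\le m$. Put $a=km/(\gamma n)$, and let $W$ be the set of coordinates with $I_j(i)\le a$ for all $j<k$. By Markov's inequality, $|W|\ge(1-\gamma)n$.

\step{Constructing the Hard Distribution} Choose $s$ uniformly among the strings of weight $n/2$ supported in $W$. Each $i\in W$ is selected with probability $\beta=n/(2|W|)$, where $1/2\le\beta\le1/(2-2\gamma)$.

Let $I_k(i)$ be the information in the last message about the last player's label at $i$. With $H$ the binary entropy, $\binom{|W|}{n/2}\ge2^{|W|H(\beta)}/(n+1)$. So the joint entropy of these labels is at least the sum of their entropies minus $\log(n+1)$. Subadditivity of conditional entropy then gives
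\[
\sum_{i\in W}I_k(i)\le m+\log(n+1).
\]

\step{Bounding the Referee's Success} Fix $i\in W$. Conditioned on the labels at $i$, the messages are in a product state. Apply Theorem~\ref{thm:dpt} to the referee's outputs with index $i$. Here
\[
\Lambda=2^{1-k}\Bigl[\sum_{l=0}^{r-2}\binom{k-1}l+\frac\beta2\binom{k-1}{r-1}\Bigr]\le\pi_k(r-1)+\gamma .
\]
For large $n$ we have $a\le1$, so $\Delta_i\le2^k(a^r+a^{r-1}I_k(i))$. As $r\ge2$, it follows that
\[
\sum_{i\in W}\Delta_i\le2^k\bigl(na^r+a^{r-1}(m+\log(n+1))\bigr)=O(c^r)+o(1).
\]

\step{Wrapping Up the Lower Bound} Every correct output has its index in $W$, and the probabilities $p_{\rm out}$ for different indices sum to at most $1$. Minkowski's inequality over $i\in W$ gives
\[
\sqrt{1-\varepsilon}\le\sqrt{\pi_k(r-1)+\gamma}+O(c^{r/2})+o(1).
\]
This is false when $c$ is small and $n$ is large.
\end{proof}

For $r=k$, the private-coin protocol of~\cite{MRV} removes the logarithm from the upper bound. Thus $\Q_\varepsilon(\IC_{k,n})=\Theta(n^{1-1/k})$ for $0<\varepsilon<3\cdot2^{-k-1}$.

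\section{Conclusion and Open Problems}

Quantum messages cannot replace public coins for total Boolean functions once there are three players. With polylogarithmically many players, they save at most a polylogarithmic factor over sending the inputs of XOR Equality in full. For Index Coordination, they improve on the unambiguous exponent when the error exceeds $3\cdot2^{-k-1}$, and not when it is smaller. Two gaps remain.

\step{The Exact Exponent of XOR Equality} Corollary~\ref{cor:phase} shows that the entropy argument is essentially tight for three and four players. The loss for general messages comes from Lemma~\ref{lem:model}, whose models have width about $m^2$ rather than $m$. For three players, Lemma~\ref{lem:shift} costs one more factor of $m$. We expect the protocol of Proposition~\ref{prop:upper} to be optimal up to logarithmic factors, but we have not proved this.

\begin{open}
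Is $\Q(\XEQ_{k,n})=n^{1-1/\lceil k/2\rceil+o(1)}$ for every fixed $k\ge3$?
\end{open}

\step{Thresholds for Index Coordination} Theorem~\ref{thm:ic} leaves a logarithmic factor when $r<k$, and it excludes the errors at which the exponent changes.

\begin{open}
Is the logarithmic factor necessary for $r<k$? What is the complexity when $1-\varepsilon=\pi_k(r)$ with $1\le r<k$?
\end{open}

\end{document}
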